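# Shellability and homology of intervals of separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Steingrímsson proved that an interval of layered permutations in the pattern poset is shellable if and only if it has no disconnected subinterval of rank at least 3. They conjectured the same for separable permutations. We prove this conjecture and show that the condition can be tested in polynomial time. We also determine the homology of every interval of separable permutations, shellable or not. Finally, we extend their shellability criterion for generalized subword order from rooted forests to locally semimodular alphabets.

## 1. Introduction

Permutations, including the empty permutation $\emptyset$, are ordered by pattern containment. The rank of $[\sigma,\tau]$ is $|\tau|-|\sigma|$. Topological terms refer to the order complex $\Delta(\sigma,\tau)$ of the open interval. A permutation is *separable* if it is empty or can be built from $1$ by direct sums $\oplus$ and skew sums $\ominus$. Patterns of separable permutations are separable.

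### Previous results

Björner [2] proved that intervals of subword order are shellable. McNamara and Sagan [8] extended this to generalized subword order over alphabets of rank at most 1.

McNamara and Steingrímsson [9, Theorem 7.5] treated alphabets that are rooted forests, which includes the case of layered permutations. They showed that every interval with no disconnected subinterval of rank at least 3 is dual CL-shellable. They conjectured that the same condition characterizes shellability for separable permutations [9, Conjecture 9.2], and they verified Cohen–Macaulayness by computer for $|\tau|\le 9$. The criterion fails for arbitrary permutations, as their example $[123,3416725]$ shows.

Smith proved shellability for intervals with a fixed number of descents [11] and developed fibration methods for pattern posets [12]. Elizalde and McNamara [7] proved the analogous criterion for consecutive patterns. Elizalde, Hanlon and Hersh [6] recently shelled the complex of separable injective words, which is a different complex. To my knowledge, the conjecture has remained open.

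The Möbius function was computed by Sagan and Vatter [10] for layered permutations. Burstein, Jelínek, Jelínková and Steingrímsson [5] computed it for separable permutations and gave recursions for decomposable ones. These recursions were unified in [9, Proposition 8.1].

### New results

A *block* of a permutation is a set of entries that are consecutive in both position and value. Suppose that $x'$ has a block with pattern $\pi\oplus\pi$, where $\pi$ is sum indecomposable, or with pattern $\pi\ominus\pi$, where $\pi$ is skew indecomposable. Suppose also that $|\pi|\ge3$. If $x$ is obtained by deleting one of the two copies of $\pi$, we write $x\lhd x'$. An interval is *clean* if it contains no pair $x\lhd x'$.

**Theorem 1.** *Let $\sigma<\tau$, with $\tau$ separable. The following are equivalent.*

1. *$[\sigma,\tau]$ is shellable.*
2. *$[\sigma,\tau]$ is Cohen–Macaulay over some field.*
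3. *$[\sigma,\tau]$ has no disconnected subinterval of rank at least 3.*
4. *$[\sigma,\tau]$ is clean.*

**Corollary 2.** *Shellability of an interval of separable permutations can be decided in polynomial time. For separable $\tau>1$, the interval $[1,\tau]$ is shellable if and only if $\tau$ avoids*
$$321654,\quad 231564,\quad 312645,\quad 456123,\quad 465132,\quad 546213.$$

Fix a field $\Bbbk$. For $\sigma<\tau$ put
$$B(\sigma,\tau)=\sum_k \dim\widetilde H_{k-2}(\Delta(\sigma,\tau);\Bbbk)\,q^k .$$
Put $B(\tau,\tau)=1$, and put $B(\sigma,\tau)=0$ if $\sigma\not\le\tau$.

**Theorem 3.** *Let $\tau=\tau_1\oplus\dots\oplus\tau_n$ be the finest decomposition of an arbitrary nonempty permutation. Then*
$$B(\sigma,\tau)=\sum_{\sigma=s_1\oplus\dots\oplus s_n}\ \prod_{m=1}^n
\begin{cases}
0&\text{if } s_m=\emptyset,\ m>1,\ \tau_{m-1}=\tau_m=1,\\
q^2&\text{if } s_m=\emptyset,\ m>1,\ \tau_{m-1}=\tau_m\ne1,\\
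B(s_m,\tau_m)&\text{otherwise,}
\end{cases}$$
*where the $s_m$ may be empty. The same formula holds for skew sums.*

Setting $q=-1$ recovers [9, Proposition 8.1]. As an example, the formula gives $B(1342,1342675)=q^2+q^3$. This agrees with the two components and one cycle visible in [9, Figure 1.1].

**Corollary 4.**

(a) *If $\tau$ is separable, the integral homology of $\Delta(\sigma,\tau)$ is torsion-free and is determined recursively by Theorem 3.*

(b) *An interval $[\sigma,\tau]$ of separable permutations of rank at least 3 is disconnected if and only if $\sigma\lhd\tau$.*

(c) *Let $\sigma,\tau$ be any sum decomposable permutations such that $[\sigma,\tau]$ is disconnected and has rank at least 3. Then $\sigma$ and $\tau$ have a common first component, or a common last component, whose removal from both leaves a disconnected interval.*

Part (b) answers the question following [9, Lemma 9.3]. Part (c) answers [9, Question 9.1].

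For the last result, let $P$ be a poset with finite principal ideals, and let $P_0$ be $P$ with a bottom element adjoined. The set $P^*$ of words is ordered by setting $u\le w$ when $u$ is letterwise below a subword of $w$. Call $P_0$ *locally semimodular* if it is graded and has the following property: whenever distinct $x,x'\le p$ cover a common element, some element $\le p$ covers both $x$ and $x'$. This holds when $P$ is a rooted forest. It also holds when $P_0$ is $\mathbb N^d$, Young's lattice, or a finite semimodular lattice.

**Theorem 5.** *If $P_0$ is locally semimodular, an interval of $P^*$ is shellable if and only if it has no disconnected subinterval of rank at least 3.*

Our shellings are not built from chain labelings, and we do not claim CL-shellability.

### Method

Rightmost embeddings are central to [2, 8, 9, 10]. As noted in [9], they have no evident analogue for separable permutations. We use them for only one factorization $\tau=\alpha\beta$ at a time, combined with the classical triangulation of a product by lattice paths. This cuts the order complex into joins of smaller *relative* complexes, and in each of these the greedy direction can be chosen afresh. Cleanness guarantees that a suitable direction exists, apart from two small cases that require a stronger induction hypothesis.

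## 2. Families of chains

For $y\le z$, let $X(y,z)$ be the set of chains
$$C=\{y=y_0<y_1<\dots<y_k=z\}.$$
The notation $y_j$ always refers to the elements of the chain under discussion.

Call a family $\mathcal X\subseteq X(y,z)$ *shellable* if it is a disjoint union of Boolean intervals
$$[R_i,F_i]=\{C:R_i\subseteq C\subseteq F_i\},\qquad i=1,\dots,r,$$
with two properties:

- every $F_i$ is a saturated chain;
- if $C\subseteq D$, with $C\in[R_i,F_i]$ and $D\in[R_j,F_j]$, then $i\le j$.

The empty family is shellable. When $\mathcal X=X(y,z)$, the definition says that $[R_j,F_j]$ consists of the faces of $F_j$ that lie in no earlier $F_i$. This is the usual definition of a shelling of $\Delta(y,z)$.

For $\mathcal X\subseteq X(x,y)$ and $\mathcal Y\subseteq X(y,z)$, put
$$\mathcal X\circ\mathcal Y=\{C\cup D:C\in\mathcal X,\ D\in\mathcal Y\}.$$
If $x<y<z$, let $\mathcal X\diamond\mathcal Y$ consist of these chains together with the chains obtained from them by deleting $y$. If $x=y$ or $y=z$, put $\mathcal X\diamond\mathcal Y=\mathcal X\circ\mathcal Y$.

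**Lemma 2.1.**

(a) *If a map from $(\mathcal X,\subseteq)$ to a poset is order-preserving and has shellable fibres, then $\mathcal X$ is shellable.*

(b) *If $\mathcal X$ and $\mathcal Y$ are shellable, so are $\mathcal X\circ\mathcal Y$ and $\mathcal X\diamond\mathcal Y$.*

(c) *Let $w$ cover $y$, and let $w<z$. Let $G',G''\subseteq X(w,z)$ be shellable, and suppose that no chain of $G''$ is contained in a chain of $G'$. Then*
$$\bigl(X(y,w)\circ G'\bigr)\sqcup\bigl(X(y,w)\diamond G''\bigr)$$
*is shellable.*

*Proof.* For (a), list the fibres along a linear extension.

For (b), use the intervals $[R\cup R',F\cup F']$ in lexicographic order. For $\diamond$ with $x<y<z$, remove $y$ from each lower end.

For (c), both parts are shellable by (b). The map $C\mapsto(C\cup\{w\})\setminus\{y\}$ preserves inclusion, so no chain of the second part is contained in a chain of the first. Now apply (a). ∎

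## 3. Decomposition along a factorization

### Products and rules

A *product* is one of the four operations sending $(x,y)$ to
$$x\oplus y,\qquad y\oplus x,\qquad x\ominus y,\qquad y\ominus x.$$
The first two are opposite to each other and have one *type*. The last two are opposite to each other and have the other type.

Once a product is fixed, we write it as $xy$ or $x\cdot y$. It makes the permutations into a free monoid, whose generators we call *primes*. Prefixes and suffixes refer to the factorization into primes. For $x\neq\emptyset$, let $\ell(x)$ be the last prime of $x$. We use two elementary facts.

- **(P1)** $x\le\alpha\beta$ if and only if $x=ab$ for some $a\le\alpha$ and $b\le\beta$.
- **(P2)** A product of two nonempty permutations is prime for the products of the other type.

A *rule* is a map $x\mapsto cx$, for some product and some prime $c$ of that product. We also allow the *trivial rule* $\infty$, whose value is a formal symbol of infinite length that is contained in no permutation. A rule is *small* if it is trivial or if $|c|\le2$. For a rule $\kappa$, put
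$$X^\kappa(y,z)=\{C\in X(y,z):\kappa(y_j)\not\le y_{j+1}\text{ for all }j<k\}.$$
If $\kappa(y)\not\le z$, then $X^\kappa(y,z)=X(y,z)$.

### Lifts

For the rest of this section, fix a product and $y<z=\alpha\beta$, with $\alpha$ and $\beta$ nonempty. Write $\langle c\rangle$ for the rule $x\mapsto cx$ of this product, and call such rules *aligned*.

A *splitting* of $C\in X(y,z)$ is a sequence of pairs
$$(a_0,b_0)<\dots<(a_k,b_k)=(\alpha,\beta),\qquad a_jb_j=y_j,$$
increasing in the componentwise order.

The *lift* of $C$ is the splitting constructed downward as follows. Let $b_j$ be the longest suffix of $y_j$ with $b_j\le b_{j+1}$, and let $a_j$ be the remaining prefix. By (P1), $a_j\le a_{j+1}$. Unless stated otherwise, $(a_j,b_j)$ denotes the lift.

**Lemma 3.1.**

(a) *A splitting $(a'_j,b'_j)$ is the lift if and only if $\ell(a'_j)b'_j\not\le b'_{j+1}$ whenever $j<k$ and $a'_j\ne\emptyset$.*

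(b) *For every splitting $(a_j',b_j')$, the permutation $b_j'$ is a suffix of $b_j$. Consequently, passing to a subchain in $X(y,z)$ can only lengthen the second coordinate in the lift of each remaining element.*

*Proof.* Part (a) restates the definition. For (b), downward induction gives $b_j'\le b_{j+1}'\le b_{j+1}$, and $b_j$ is the longest suffix of $y_j$ contained in $b_{j+1}$. The last assertion follows because the lift of a chain restricts to a splitting of each subchain. ∎

Call a rule $\kappa$ *compatible* with $(y;\alpha,\beta)$ in each of the following cases, and define $\kappa'$ as indicated.

- $\kappa$ is trivial or aligned. Put $\kappa'=\kappa$.
- $\kappa$ comes from a product of the other type, $y\ne\emptyset$, and $\kappa(y)\not\le\alpha$. Put $\kappa'=\infty$.

Fix a compatible rule $\kappa$. Put $\lambda_\emptyset=\kappa$, and put $\lambda_a=\langle\ell(a)\rangle$ for $a\ne\emptyset$.

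**Lemma 3.2.** *The lifts of the chains in $X^\kappa(y,z)$ are exactly the sequences $(a_0,b_0)<\dots<(a_k,b_k)=(\alpha,\beta)$ such that $a_0b_0=y$ and*
$$\kappa'(a_j)\not\le a_{j+1},\qquad \lambda_{a_j}(b_j)\not\le b_{j+1}\qquad(j<k).\tag{1}$$

*Proof.* By Lemma 3.1(a), it suffices to show that every lift satisfies
$$\kappa(y_j)\le y_{j+1}\iff \kappa'(a_j)\le a_{j+1}\ \text{ or }\ \bigl(a_j=\emptyset\text{ and }\kappa(b_j)\le b_{j+1}\bigr).$$
This is clear for the trivial rule.

Let $\kappa=\langle c\rangle$. The right side clearly implies the left. Conversely, suppose that the left side holds and the second alternative fails. Then $b_j$ is the longest suffix of $ca_jb_j$ contained in $b_{j+1}$, so (P1) gives $ca_j\le a_{j+1}$.

Now let $\kappa$ have the other type. Then $\kappa(y_j)$ is prime by (P2), and it is not contained in $\alpha$. By (P1), the left side is therefore equivalent to $\kappa(y_j)\le b_{j+1}$. This inequality forces $y_j\le b_{j+1}$, and hence $a_j=\emptyset$ and $b_j=y_j$. ∎

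### Cells

The *path* of a chain is the lattice path through the points $(|a_j|,|b_j|)$ defined as follows. Between consecutive points it first takes all its *$\beta$-steps* $(0,1)$ and then all its *$\alpha$-steps* $(1,0)$.

A *corner* is a point at which an $\alpha$-step is followed by a $\beta$-step. Every corner is one of the points $(|a_j|,|b_j|)$. The *marked pairs* of a chain are the first pair of its lift, the last pair, and the pairs at corners. They determine the path.

A *cell* is the set of all chains in $X^\kappa(y,z)$ having the same marked pairs as a given chain. For $(a,b)<(a',b')$, define the *hook*
$$K\bigl((a,b),(a',b')\bigr)=\bigl(a\,X^{\lambda_a}(b,b')\bigr)\diamond\bigl(X^{\kappa'}(a,a')\,b'\bigr).\tag{2}$$
Here multiplication by $a$ or $b'$ is applied to every element of every chain.

**Proposition 3.3.**

(a) *The cell with marked pairs $p_0<\dots<p_s$ is*
$$K(p_0,p_1)\circ\dots\circ K(p_{s-1},p_s).$$
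*For a chain in this cell, the elements $av$ and $ub'$ coming from a hook (2) lift to $(a,v)$ and $(u,b')$.*

(b) *Let $h_C(r)$ be the first coordinate of the point with coordinate sum $r$ on the path of $C$. Declare one cell smaller than another if their functions $h$ differ and the first is pointwise at most the second. Then the map sending a chain to its cell is order-preserving.*

*Proof.* (a) A lift has a given path exactly when all its points lie on that path and include the endpoints and all the corners. Between consecutive marked pairs $(a,b)$ and $(a',b')$, the path consists of $\beta$-steps followed by $\alpha$-steps. The available pairs there are thus $(a,v)$ with $b\le v\le b'$, and $(u,b')$ with $a\le u\le a'$.

Every rule increases length, so (1) imposes exactly the following conditions:

- on a step $(a,v)<(a,v')$, that $\lambda_a(v)\not\le v'$;
- on a step $(u,b')<(u',b')$, that $\kappa'(u)\not\le u'$;
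- on a step $(a,v)<(u,b')$, that $\lambda_a(v)\not\le b'$ and $\kappa'(a)\not\le u$.

The conditions in the third case are unchanged when $(a,b')$ is inserted. This gives (2).

(b) Let $C'\subseteq C$. Let $(a,b)<(a',b')$ be consecutive in the lift of $C'$, and let $|ab|\le r\le|a'b'|$. Both coordinates weakly increase along the path of $C$. Lemma 3.1(b) therefore gives $h_C(r)\ge|a|$ and $r-h_C(r)\le|b'|$. Hence
$$h_C(r)\ge\max(|a|,\,r-|b'|)=h_{C'}(r).$$
If $h_C=h_{C'}$, the two chains have the same corners. Since $C'\subseteq C$, they have the same elements there, and the path determines how these elements and $y$ are split. So the chains lie in the same cell. ∎

By Lemma 2.1(a), **a subfamily of $X^\kappa(y,z)$ is shellable whenever its intersection with every cell is shellable.**

We will impose conditions on $y_1$ and its lift $(a_1,b_1)$. These affect only the first hook of a cell, say from $(a,b)$ to $(a',b')$. If $b'=b$, this hook is $X^{\kappa'}(a,a')\,b$, and $b_1=b$. If $b'>b$, then $b_1$ is the element following $b$ in the chain chosen from $X^{\lambda_a}(b,b')$.

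## 4. Proof of Theorem 1

Let $\epsilon\in\{12,21\}$. Call $\kappa$ an *$\epsilon$-rule* if it is trivial, or $\kappa(\emptyset)=\epsilon$, or $\kappa(1)=\epsilon$. Such rules are small. For $y<z$ with $y$ avoiding $\epsilon$, split $X^\kappa(y,z)$ into
$$Z^\kappa(y,z)=\{C\in X^\kappa(y,z):\epsilon\le y_1\},\qquad
W^\kappa(y,z)=\{C\in X^\kappa(y,z):\epsilon\not\le y_1\}.$$
We suppress $\epsilon$ from the notation.

**Proposition 4.1.** *Let $z$ be separable and let $[y,z]$ be clean.*

(X) *For every small rule $\kappa$, the family $X^\kappa(y,z)$ is shellable.*

*Suppose in addition that $y<z$, that $y$ avoids $\epsilon$, and that $\kappa$ is an $\epsilon$-rule.*

(Z) *If $y\ne\emptyset$, then $Z^\kappa(y,z)$ is shellable.*

(W) *The family $W^\kappa(y,z)$ is shellable.*

*Proof.* We prove the three statements together by induction on $|z|$.

If $y=z$ or $|z|\le1$, then $X(y,z)$ consists of one saturated chain and there is nothing to prove. So let $y<z$ and $|z|\ge2$.

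If $|\kappa(y)|=1$, then $X^\kappa(y,z)$ is empty. So assume $|\kappa(y)|\ge2$. A nontrivial $\epsilon$-rule then satisfies $\epsilon\le\kappa(y)$.

### Step 1. Statement (X) when $|\kappa(y)|\ge3$

This case includes the trivial rule. We first find a product and a factorization $z=\alpha\beta$ with which $\kappa$ is compatible.

Since $z$ is separable, it factors into two nonempty parts for both products of one type. If $\kappa$ is trivial, take either product. If $\kappa$ has this type, take the product that defines $\kappa$.

Otherwise $\kappa$ has the other type. Here $y\neq\emptyset$, because $\kappa$ is small. By (P2), $\pi=\kappa(y)$ is prime, and $|\pi|\ge3$. If both $\pi\le\alpha$ and $\pi\le\beta$, then
$$y\le\pi\lhd\pi\pi\le z,$$
contradicting cleanness. After passing to the opposite product if necessary, we have $\pi\not\le\alpha$. So $\kappa$ is compatible.

Now take any compatible factorization, and consider a hook (2) of any cell. The permutations $a'$ and $b'$ are separable and shorter than $z$. Multiplication by a fixed permutation preserves $\lhd$, and both $a[b,b']$ and $[a,a']b'$ lie in $[y,z]$. Thus $[b,b']$ and $[a,a']$ are clean, and the induction hypothesis applies to them.

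It follows that $X^{\kappa'}(a,a')$ is shellable, and that $X^{\lambda_a}(b,b')$ is shellable if $\lambda_a$ is small. Suppose that $\lambda_a$ is not small, so that $|\ell(a)|\ge3$. Then $\ell(a)b\not\le b'$, since otherwise
$$y\le ab\lhd a\,\ell(a)\,b\le ab'\le z.$$
Hence $X^{\lambda_a}(b,b')=X(b,b')$, which is again shellable by induction.

So both factors of every hook are shellable. Proposition 3.3 and Lemma 2.1 now give (X).

### Step 2. Statement (Z)

If $\kappa(y)=\epsilon$, the family is empty. Otherwise $|\kappa(y)|\ge3$, and we fix a compatible factorization as in Step 1. With respect to its product there are two cases.

- **Case I:** $\epsilon=1\cdot1$. Then $y$ is prime, since it is nonempty and avoids $\epsilon$. Put $e=1$.
- **Case II:** $\epsilon$ is prime. Then the permutations avoiding $\epsilon$ are the powers of $1$, so $y=1^m$ with $m\ge1$. Put $e=\epsilon$.

In both cases $\langle e\rangle$ is the only aligned $\epsilon$-rule. We need the following observation about lifts.

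> **(O)** If $a_0\ne\emptyset$ and $b_1>b_0$, then $\epsilon\le y_1$. In Case II, moreover, $\epsilon\le b_1$.

In Case I this holds because $a_1$ and $b_1$ are both nonempty. In Case II, write $b_0=1^r$. Lemma 3.1(a) gives $1^{r+1}\not\le b_1$, while $|b_1|>r$. So $b_1$ is not a power of $1$, and it contains $\epsilon$.

Define a suffix $t$ of $y$ by
$$t=\begin{cases}1^{m-1}&\text{in Case II, if }\kappa\text{ is not aligned},\\ y&\text{otherwise.}\end{cases}$$
(The trivial rule does not count as aligned.) Partition $Z^\kappa(y,z)$ into three parts:
$$Z_1:\ t\le b_1,\ \epsilon\le b_1;\qquad Z_2:\ t\le b_1,\ \epsilon\not\le b_1;\qquad Z_3:\ t\not\le b_1.$$
By Lemma 3.1(b), passing to a subchain can only increase $b_1$ in the pattern order. The index of the part is therefore an order-preserving function, and it suffices to shell each part. Note that $t\le b_1$ if and only if $|b_0|\ge|t|$, a condition that depends only on the cell.

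**The part $Z_1$.** Take a cell whose first hook runs from $(a,b)$ to $(a',b')$, with $|b|\ge|t|$.

- If $b'=b$, then $b_1=b$ avoids $\epsilon$. The cell does not meet $Z_1$.
- If $b'>b$ and $a\ne\emptyset$, then $t\ne y$, so we are in Case II. By (O), the whole cell lies in $Z_1$.
- If $b'>b$ and $a=\emptyset$, then intersecting with $Z_1$ replaces the factor $X^\kappa(y,b')$ of the first hook by $Z^\kappa(y,b')$. This family is shellable by induction.

Hence $Z_1$ is shellable.

**The part $Z_3$.** Now take a cell with $|b|<|t|$, so that $a\ne\emptyset$.

- If $b'>b$, the whole cell lies in $Z_3$ by (O).
- If $b'=b$, then $y_1=a_1b$. This contains $\epsilon$ if and only if $a_1$ does: in Case I we have $b=\emptyset$, and in Case II the prime $\epsilon$ is not contained in $b$. So intersecting with $Z_3$ replaces the first hook by $Z^{\kappa'}(a,a')\,b$. Here $a$ is nonempty and avoids $\epsilon$, and $\kappa'$ is an $\epsilon$-rule, so induction applies.

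Hence $Z_3$ is shellable.

**The part $Z_2$.** Suppose that $b_1$ contains $t$ and avoids $\epsilon$. In both cases, $\epsilon\le a_1b_1$ is then equivalent to $e\le a_1$. Thus $Z_2$ consists of the chains of $X^\kappa(y,z)$ satisfying
$$e\le a_1,\qquad t\le b_1,\qquad\epsilon\not\le b_1.\tag{3}$$
If $\kappa$ is aligned, (3) gives $\kappa(y)=et\le y_1$, so $Z_2$ is empty.

Assume that $\kappa$ is not aligned. For any chain of $X(y,z)$, condition (3) then implies $\kappa(y)\not\le y_1$. Indeed, if $\kappa$ is nontrivial, then $\kappa(y)$ is prime and is not contained in $\alpha$. It is not contained in $b_1$ either, because it contains $\epsilon$.

Put $w=et$. This permutation covers $y$ and contains $\epsilon$, and (3) implies $w\le y_1$. If $w\not\le z$ or $w=z$, then $Z_2$ is empty or consists of one saturated chain. So assume $w<z$.

The rule $\kappa$ is also compatible with $(w;\alpha,\beta)$. Let $G\subseteq X^\kappa(w,z)$ consist of the chains in which $w$ lifts to $(e,t)$. It is a union of cells. Write $G=G'\sqcup G''$, where a chain lies in $G'$ if the second coordinate in the lift of the element following $w$ contains $\epsilon$. By Lemma 3.1(b), no chain of $G''$ is contained in a chain of $G'$. We claim that
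$$Z_2=\bigl(X(y,w)\circ G'\bigr)\sqcup\bigl(X(y,w)\diamond G''\bigr).\tag{4}$$

A chain of $Z_2$ containing $w$ has $y_1=w$, and then $(a_1,b_1)=(e,t)$ by (3). Since (3) makes the condition on the first step automatic, these chains form exactly $X(y,w)\circ G$.

Next take a chain of $Z_2$ not containing $w$, and insert $w$. Since $t\le b_1$ and $et\not\le b_1$, the element $w$ lifts to $(e,t)$. Also $\kappa(w)\not\le y_1$, because $\kappa(y)\not\le y_1$. So the new chain lies in $X(y,w)\circ G''$. Conversely, deleting $w$ from a chain of $X(y,w)\circ G''$ gives a chain satisfying (3), and hence a chain of $Z_2$. This proves (4).

It remains to shell $G'$ and $G''$. Take a cell of $G$, with first hook from $(e,t)$ to $(a',b')$. By Step 1 applied to $[w,z]$, all the factors of its hooks are shellable.

- If $b'=t$, the whole cell lies in $G''$.
- If $b'>t$, intersecting with $G'$ or $G''$ replaces the factor $X^{\langle e\rangle}(t,b')$ by $Z^{\langle e\rangle}(t,b')$ or $W^{\langle e\rangle}(t,b')$, respectively. The second family is shellable by induction, and so is the first if $t\ne\emptyset$. If $t=\emptyset$, then $e=\epsilon$ and the first family is empty.

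So $G'$ and $G''$ are shellable. By (4) and Lemma 2.1(c), so is $Z_2$. This proves (Z) for the present $z$ and every admissible $y$.

### Step 3. Statement (W) and the rest of (X)

If $z$ avoids $\epsilon$, then $\kappa(y)\not\le z$. Hence $W^\kappa(y,z)=X(y,z)$, which is shellable by Step 1.

If $z$ contains $\epsilon$, send each chain of $W^\kappa(y,z)$ to its largest $\epsilon$-avoiding element $x$. This map is order-preserving, and $y<x<z$. The fibre over $x$ is
$$X^\kappa(y,x)\circ Z^\kappa(x,z).$$
The first factor is shellable by induction, and the second by Step 2. This proves (W).

The remaining case of (X) is $|\kappa(y)|=2$. Put $\epsilon=\kappa(y)$. Then $y\in\{\emptyset,1\}$, the rule $\kappa$ is an $\epsilon$-rule, and $X^\kappa(y,z)=W^\kappa(y,z)$. The induction is complete. ∎

**Proof of Theorem 1.** The implications (1)⇒(2)⇒(3) are standard; see [1]. By [9, Lemma 9.3], if $x\lhd x'$ and $x'$ is separable, then $[x,x']$ is disconnected. This gives (3)⇒(4). Proposition 4.1(X) with the trivial rule gives (4)⇒(1). ∎

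**Proof of Corollary 2.** Suppose that $\sigma\le x\lhd x'\le\tau$. Then $x'$ is obtained from $x$ by doubling a prime block $\pi$. Since $\pi$ is separable, it factors into two nonempty parts for a product of the other type. By (P2), every set of entries of $\pi$ that meets both parts forms a prime.

Fix an occurrence of $\sigma$ in $x$. Add at most three entries so that it meets both parts of $\pi$ and contains at least three entries of $\pi$. The resulting pattern $x_0$ has a prime block of length at least 3. Doubling this block gives
$$\sigma\le x_0\lhd x_0'\le x'\le\tau,\qquad |x_0|\le|\sigma|+3.$$
So cleanness can be tested on polynomially many candidates $x_0'$. For each candidate, separability and, if it is separable, containment in $\tau$ can be tested in polynomial time [4].

For $\sigma=1$, we may instead take $x_0$ to consist of three entries of $\pi$ meeting both parts. Then $x_0'$ is one of the six listed permutations. Conversely, if $\tau$ contains one of these six, then $[1,\tau]$ is not clean. ∎

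## 5. Homology

No separability or cleanness is assumed in the proof of Theorem 3.

Regard $X(y,z)$ as the basis of a chain complex over $\Bbbk$. A chain with $k$ steps has degree $k$, and
$$\partial C=\sum_{0<j<k}(-1)^j\,(C\setminus\{y_j\}).$$
The Poincaré polynomial of this complex is $B(y,z)$. Families closed under taking subchains give subcomplexes, and differences of such families give subquotients. We use the same symbol for a family and its complex. In particular, $X^\kappa(y,z)$ is a quotient of $X(y,z)$.

We use three standard facts.

- An order-preserving map gives a filtration whose quotients are its fibres.
- The complex $\mathcal X\circ\mathcal Y$ is the tensor product of $\mathcal X$ and $\mathcal Y$.
- When the three endpoints are distinct, $\mathcal X\diamond\mathcal Y$ is a cone and hence is acyclic.

**Lemma 5.1.** *Let $\kappa$ be a nontrivial rule such that $z\ne\kappa(x)$ for all $x\ge y$. Then the projection $X(y,z)\to X^\kappa(y,z)$ is an isomorphism on homology.*

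*Proof.* The kernel is spanned by the chains having a step with $\kappa(y_j)\le y_{j+1}$. Send such a chain to the lower end $x$ of its first such step. This map is order-preserving, because the property persists when a step is enlarged. The fibre over $x$ is
$$X^\kappa(y,x)\circ\Bigl(\bigl\{\{x,\kappa(x)\}\bigr\}\diamond X(\kappa(x),z)\Bigr).$$
It is acyclic, since $x<\kappa(x)<z$. ∎

Fix a product. Let $c$ and $d$ be primes, and let $b\le c$. Lemma 5.1 identifies the homology of $X^{\langle d\rangle}(b,c)$ with that of $X(b,c)$, unless $d=c$ and $b=\emptyset$.

In that exceptional case, $X^{\langle c\rangle}(\emptyset,c)$ is $X(\emptyset,c)$ with the single chain $\{\emptyset,c\}$ removed. It is zero if $c=1$. If $|c|\ge2$, then $X(\emptyset,c)=X(\emptyset,1)\diamond X(1,c)$ is acyclic. The homology of $X^{\langle c\rangle}(\emptyset,c)$ is then one-dimensional, generated in degree 2 by $\{\emptyset,1,c\}$.

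These are the three factors in Theorem 3. The theorem is immediate unless $\sigma<\tau$, and in that case it follows by induction on $n$ from the next proposition.

**Proposition 5.2.** *Let $y<z=\alpha c$, with $\alpha\ne\emptyset$ and $c$ prime. Put $d=\ell(\alpha)$. Then*
$$H\bigl(X(y,z)\bigr)\cong\bigoplus_{\substack{y=ab\\ a\le\alpha,\ b\le c}}H\bigl(X(a,\alpha)\bigr)\otimes H\bigl(X^{\langle d\rangle}(b,c)\bigr).$$

*Proof.* Apply Section 3 with $\beta=c$ and the trivial rule. Let $\Phi_i$ consist of the chains with $|a_0|\le i$. It is a subcomplex by Lemma 3.1(b). A nonzero quotient $\Phi_i/\Phi_{i-1}$ corresponds to a factorization $y=ab$ in the sum, with $|a|=i$.

The chains whose lift starts at $(a,b)$ and contains $(\alpha,b)$ form the family
$$T_{a,b}=\bigl(X(a,\alpha)\,b\bigr)\circ\bigl(\alpha\,X^{\langle d\rangle}(b,c)\bigr).$$
If nonempty, this is the largest cell starting at $(a,b)$. Every other cell starting there has a $\beta$-step followed by an $\alpha$-step in its path. Such a cell has a hook that is a cone, so it is acyclic. Hence the projection $\Phi_i/\Phi_{i-1}\to T_{a,b}$ is an isomorphism on homology.

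By the long exact sequences and the Künneth formula, it now suffices to show that $H(\Phi_i)\to H(T_{a,b})$ is onto.

For $\zeta$ in the complex $X(a,\alpha)$ and $\xi$ in the complex $X(b,c)$, let $\zeta\times\xi$ be their Eilenberg–Zilber shuffle product, with each pair $(u,v)$ replaced by $uv$. It satisfies
$$\partial(\zeta\times\xi)=\partial\zeta\times\xi\pm\zeta\times\partial\xi .$$
Each shuffle is a splitting of the chain it produces. By Lemma 3.1(b), $\zeta\times\xi$ lies in $\Phi_i$, and only the shuffles through $(\alpha,b)$ can produce chains of $T_{a,b}$. So $\zeta\times\xi$ projects to $\zeta\otimes\bar\xi$, where $\bar\xi$ is the image of $\xi$ in $X^{\langle d\rangle}(b,c)$.

Taking $\zeta$ and $\xi$ to be cycles proves surjectivity, except when $d=c$, $b=\emptyset$ and $|c|\ge2$.

In this last case $a=y$ and $\Phi_i=X(y,z)$. Let $\zeta$ be a homogeneous cycle of $X(y,\alpha)$, let $\xi=\{\emptyset,1,c\}$, and put
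$$\theta=\partial(\zeta\times\xi)=\pm\,\zeta\times\{\emptyset,c\}.$$
Let $S$ consist of the chains with $a_{k-1}\ne\alpha$. It is a subcomplex by Lemma 3.1(b), and it is disjoint from $T_{y,\emptyset}$.

In every chain occurring in $\theta$, the penultimate element is either $\alpha$ or of the form $xc$. In both cases it ends in $c$, so $b_{k-1}=c$ and $a_{k-1}\neq\alpha$. Thus $\theta$ lies in $S$. It suffices to find $\omega$ in $S$ with $\partial\omega=\theta$, because $\zeta\times\xi-\omega$ is then a cycle projecting to $\zeta\otimes\bar\xi$.

The family $S$ is the union of the cells whose paths end with an $\alpha$-step. Such a cell is acyclic unless its path has no $\beta$-steps. If $y$ does not end in $c$, it follows that $S$ is acyclic, and we are done.

If $y=y'c$, the only cell of $S$ that may fail to be acyclic is the subcomplex $X(y',\alpha)\,c$. So $\theta$ is homologous in $S$ to $\eta c$, for some cycle $\eta$ of $X(y',\alpha)$. In particular, $\eta c$ is a boundary in $X(y,z)$. We finish by showing that $\eta$ is a boundary.

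Let $\rho_c(x)=xc$ and $\rho_1(x)=x\cdot1$. These are rules for the opposite product. For that product, $z$ has first factor $c$ and second factor $\alpha$. By Lemma 3.1, applied to the opposite product, the chains whose lift starts at $(c,y')$ form a quotient complex of $X(y,z)$, and this quotient is $X^{\rho_c}(y',\alpha)\,c$.

The image of $\eta$ in $X^{\rho_c}(y',\alpha)$ is therefore a boundary. So is its image in the further quotient $X^{\rho_1}(y',\alpha)$. Since $\ell(\alpha)=c\ne1$, Lemma 5.1 applies to $\rho_1$, and it shows that $\eta$ is a boundary in $X(y',\alpha)$. ∎

**Proof of Corollary 4.** (a) A separable permutation of length at least 2 is a sum or skew sum of shorter separable permutations. So Theorem 3 computes $B(\sigma,\tau)$ from $B(\emptyset,1)=q$ and $B(1,1)=1$. The result does not depend on $\Bbbk$. By the universal coefficient theorem, there is no torsion.

For (b) and (c), note that the coefficients of $q^0$, $q^1$ and $q^2$ in $B(y,z)$ are nonzero exactly when $y=z$, when $z$ covers $y$, and when $[y,z]$ is disconnected, respectively. Two factors $q$ in Theorem 3, with all other factors constant, would give rank 2. So an interval $[\sigma,\tau]$ of rank at least 3 is disconnected if and only if, for some $m$, the permutation $\sigma$ is obtained from $\tau$ in one of two ways:

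- (i) by replacing $\tau_m$ with some $s_m$ such that $[s_m,\tau_m]$ is disconnected (so $s_m\ne\emptyset$);
- (ii) by deleting $\tau_m$, where $m>1$ and $\tau_{m-1}=\tau_m$.

The same holds for skew sums.

(b) One direction is [9, Lemma 9.3]. For the other, choose the type of decomposition with $n\ge2$. In case (ii) we have $\sigma\lhd\tau$. In case (i), induction gives $s_m\lhd\tau_m$, and again $\sigma\lhd\tau$.

(c) We have $n\ge2$. In case (ii) we have $n\ge3$, because $\sigma$ is decomposable. In either case, one of $\tau_1$ and $\tau_n$ plays no part in the description above. It is a common end component of $\sigma$ and $\tau$, and the description remains valid after it is removed. ∎

## 6. Proof of Theorem 5

Only the "if" direction needs proof. Grade $P^*$ by the sum of the ranks of the letters in $P_0$, and identify the bottom of $P_0$ with the empty word. Concatenation satisfies (P1), with the letters as primes. So Sections 2 and 3 apply, using only trivial and aligned rules.

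Write $uav\lhd uaav$ when $a$ is a letter of rank at least 3, and define clean intervals as before.

**The interval $[uav,uaav]$ is disconnected.** Let $uav<x\le x'<uaav$. Composing embeddings gives an embedding of $uav$ in $uaav$ that misses exactly one position. If this position lies in the prefix $ua$, then $x$ and $x'$ both end with $av$. Otherwise they both begin with $ua$.

No word strictly inside the interval both begins with $ua$ and ends with $av$. Both kinds of word occur, namely $ua'av$ and $uaa'v$ for $\emptyset<a'<a$. So the interval is disconnected.

It therefore suffices to show that $X^\kappa(y,z)$ is shellable whenever $[y,z]$ is clean and $\kappa$ is small. We use induction on $|z|$. If $z$ has at least two letters, every rule is compatible with every factorization of $z$, and the hook argument of Step 1 applies unchanged.

**The case of one letter.** Now $[y,z]$ is an interval of $P_0$, and we may assume $y<z$. We adapt the recursive atom orderings of Björner and Wachs [3].

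For a set $A$ of atoms of $[y,z]$, let $X_A(y,z)$ consist of the chains in which $y_1$ is at least some element of $A$. This family is closed under taking subchains. We claim that $X_{A'}\setminus X_A$ is shellable whenever $A\subseteq A'$. We prove this by induction on the rank, the case of rank 1 being trivial.

For an atom $x<z$ of $[y,z]$ and a set $E$ of atoms of $[x,z]$, put
$$U(x,E)=\bigl(X(y,x)\circ X_E(x,z)\bigr)\sqcup\bigl(X(y,x)\diamond(X(x,z)\setminus X_E(x,z))\bigr).$$
These are the chains for which $y_1\ge x$ and no element of $E$ is $\le y_1$. The family $U(x,E)$ is shellable by induction and Lemma 2.1(c).

For $x\notin A$, local semimodularity gives
$$X_{A\cup\{x\}}\setminus X_A=U(x,E),$$
where $E$ consists of the atoms of $[x,z]$ that lie above an element of $A$. Adding one atom at a time and using Lemma 2.1(a) proves the claim. In particular, $X(y,z)$ is shellable.

Finally, $X^{\langle c\rangle}(y,z)=X(y,z)$ unless $y=\emptyset$ and $c\le z$. In that case it consists of the chains with $c\not\le y_1$. If $c$ has rank 1, this family is $X\setminus X_{\{c\}}$, which is shellable by the claim. If $c$ has rank 2, choose an atom $x<c$. The family is then
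$$U(x,\{c\})\sqcup(X\setminus X_{\{x\}}).$$
Both parts are shellable, and the first lies in the subcomplex $X_{\{x\}}$. Lemma 2.1(a) completes the proof. ∎
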